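\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}^{cc}}
\newcommand{\sH}{\mathbb{H}^{-c}}
\newcommand{\HO}{\mathbb{H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cl}{{\mathcal C}}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Ploc}{P_{\rm loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Odd Double Affine Hecke Algebras:\\ A Direct Proof of the PBW Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

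\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Khongsap and Wang attached three Morita super-equivalent double affine Hecke
algebras (DaHa) to each classical Weyl group and showed that they have PBW bases.
We give a short, self-contained proof, for all classical types and all parameters.
The regular representation of the odd DaHa is written down by one formula, so
that no general PBW criterion is needed. The other two algebras are then reached
by applying one change of generators twice. The Dunkl operators are recovered
along the way.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 20C08

\section{Introduction}

\paragraph{1.1.}
The Dunkl operators \cite{Dun} and the rational Cherednik algebras \cite{EG} have
spin and Clifford analogues, whose study began in \cite{W, KW2}. For a Weyl group
$W$ of type $A_{n-1}$, $B_n$ or $D_n$, Khongsap and Wang \cite{KW} defined three
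such algebras: the DaHa $\bH_W$ with two polynomial-Clifford subalgebras, the spin
algebra $\sH_W$, and the odd DaHa $\HO_W$. Their main result consists of the
superalgebra isomorphisms \cite[Theorems~4.2 and~5.4]{KW}
\begin{equation}\label{intro:iso}
\bH_W\cong\Cl_{\h}\otimes\sH_W,\qquad \sH_W\cong\Cl_{\h^*}\otimes\HO_W,
\end{equation}
in which the parameters are rescaled, and of the PBW decompositions
\cite[Theorems~3.4, 4.4 and~5.7]{KW}
\begin{equation}\label{intro:PBW}
\begin{gathered}
\bH_W\cong\C[x]\otimes\Cl_{\h^*}\otimes\C W\otimes\C[y]\otimes\Cl_{\h},\\
\sH_W\cong\Cl[\eta]\otimes\Cl_{\h^*}\otimes\C W^-\otimes\C[x],\qquad
\HO_W\cong\Cl[\xi]\otimes\C W\otimes\Cl[\eta].
\end{gathered}
\end{equation}
Here $\C[x]$ and $\C[y]$ are polynomial algebras, $\Cl[\xi]$ and $\Cl[\eta]$ are
skew-polynomial algebras, and $\Cl_{\h^*}$ and $\Cl_{\h}$ are Clifford algebras,
each on $n$ generators, while $\C W^-$ is the spin Weyl group algebra.

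The proof in \cite{KW} starts from the largest algebra $\bH_W$. It adapts the
Koszul deformation argument of \cite{EG}, whose hypotheses (Clifford invariance,
$W$-invariance and the Jacobi identity) are checked case by case in an appendix.
Other general criteria are available for algebras with the shape of $\HO_W$.
Bazlov and Berenstein \cite[Section~1]{BB2} obtain one from their theory of
braided doubles \cite{BB1}, and, as noted in \cite{KW}, they construct an algebra
similar to $\HO_W$ in type~$A$. Levandovskyy and Shepler \cite{LS} obtain one from
noncommutative Gr\"obner bases, and Naidu and Witherspoon \cite{NW} use Hochschild
cohomology. On each of these routes one verifies some compatibility conditions,
and a general theorem then supplies the linear independence.

\paragraph{1.2.}
We prove \eqref{intro:iso} and \eqref{intro:PBW} without any such theorem,
starting from the smallest algebra $\HO_W$. After a central localization, the
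equations $\eta_i\xi_j+\xi_j\eta_i=K_{ij}$ that define $\HO_W$ have an explicit
solution $\eta_i=A_i$ in terms of $\xi$ and $W$ alone. This gives a closed
formula, \eqref{D} below, for the action of $\eta_i$ on $\Cl[\xi]\otimes M$, where
$M$ is an arbitrary module over $\Cl[\eta]\rtimes\C W$. The formula is visibly
well defined and $W$-equivariant. The operators anticommute because a
transposition fixes $\eta_i+\eta_j$. When $M$ is the regular module, the PBW
property is read off. The Clifford algebras enter only afterwards, through a
change of generators, so the invariance and Jacobi identities for $\bH_W$ never
have to be checked.

Several ingredients have precedents. Proving a PBW theorem by building the
regular representation is classical. Griffeth \cite[Theorem~2.1]{Gr} does so for
Drinfeld Hecke algebras by a recursion on ordered monomials, which leaves a long
verification of the relations. To show that an operator vanishes, we check that
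it commutes with the coordinates and kills the constants. This is how the usual
Dunkl operators are shown to commute in \cite[Section~2.5]{EM}, and Ragavender
\cite[Theorem~3.1]{Ra} argues similarly to prove a Yang--Baxter equation for odd
divided differences. The fraction occurring in $A_i$ is already present in the
Dunkl operators of \cite{KW}, and in the closed formula \cite{KKO} for the odd
divided differences of \cite{EKL}; see \cite[Section~2]{Ra}. The substitutions
giving \eqref{intro:iso} are those of \cite{KW}, and they extend work of Morris
\cite{Mo}, Sergeev and Yamaguchi (see \cite{KW1}). Our contribution is the use of
$A_i$ to produce the regular representation in one step, together with a uniform
treatment of the types and of the two substitutions. No result of these papers is
assumed in the proofs.

\paragraph{1.3.}
Section~\ref{sec:odd} treats $\HO_W$ and contains the heart of the argument.
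Section~\ref{sec:spin} is devoted to the change of generators. In
Section~\ref{sec:Clifford} we apply it to $\bH_W$ and $\sH_W$. A few misprints in
the defining relations in \cite{KW} are corrected, as listed in
Remark~\ref{misprints}.

\section{The odd double affine Hecke algebras}\label{sec:odd}

We regard $W$ as a group of signed permutations of $1,\ldots,n$, and write
$w^*\in S_n$ for the permutation underlying $w$. Let $s_{ij}$ be a transposition,
$\tau_i$ the sign change at $i$, and $\ov s_{ij}=\tau_i\tau_js_{ij}$. The
parameters $t,u,v\in\C$ are arbitrary. We put $[a,b]=ab-ba$ and $[a,b]_+=ab+ba$.

All formulas are written for type $B_n$. In type $D_n$ the terms containing $v$
are omitted. In type $A_{n-1}$ one also omits the terms having $\ov s_{ij}$, or its
spin analogue $\ov{[i,j]}$, as a factor. With this convention every proof applies
to the three types at once.

\subsection{The definition of $\HO_W$}

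To each subset $I$ of $\{1,\ldots,n\}$ with one or two elements we attach
$r_I\in\C W$, namely
\[
r_i=t+v\tau_i,\qquad r_{ij}=u(s_{ij}+\ov s_{ij})\quad(i\ne j).
\]
Only the following property of these elements will matter:
\begin{itemize}
\item[$(*)$] $wr_Iw^{-1}=r_{w^*I}$ for $w\in W$. Moreover, $r_i$ is a linear
combination of elements $w$ with $w^*=1$, and $r_{ij}$ of elements $w$ with
$w^*=s_{ij}$.
\end{itemize}
Set $K_{ij}=\sum_{I\ni i,j}r_I$. Thus $K_{ij}=r_{ij}$ for $i\neq j$, and
$K_{ii}=r_i+\sum_{k\ne i}r_{ik}$.

\begin{Definition}[{\cite[Definition~5.1]{KW}}]
The superalgebra $\HO_W=\HO_W(t,u,v)$ is generated by $\C W$, which is even, and
odd elements $\xi_i,\eta_i$ $(1\le i\le n)$, with relations
\begin{gather}
[\xi_i,\xi_j]_+=[\eta_i,\eta_j]_+=0\quad(i\ne j),\qquad
w\xi_i=\xi_{w^*i}\,w,\qquad w\eta_i=\eta_{w^*i}\,w,\nonumber\\
[\eta_i,\xi_j]_+=K_{ij}\quad(\text{all } i,j).\label{odd:cross}
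\end{gather}
\end{Definition}

The skew-polynomial algebra $P=\Cl[\xi]$ has generators $\xi_1,\ldots,\xi_n$ and
relations $[\xi_i,\xi_j]_+=0$ for $i\ne j$. Its standard basis consists of the
monomials $\xi^\lambda=\xi_1^{\lambda_1}\cdots\xi_n^{\lambda_n}$,
$\lambda\in\Z_+^n$. We define $\Cl[\eta]$ likewise, and let $W$ act on both
algebras through $w\mapsto w^*$.

\subsection{The PBW property for $\HO_W$}

\begin{Theorem}\label{PBW:odd}
The elements $\xi^\lambda w\eta^\mu$, with $\lambda,\mu\in\Z_+^n$ and $w\in W$,
form a basis of $\HO_W$. So do the elements $\eta^\lambda w\xi^\mu$.
\end{Theorem}

The proof rests on two short lemmas. The algebra $P$ is free over its central
subalgebra $\C[\xi_1^2,\ldots,\xi_n^2]$. It therefore embeds in the algebra $\Ploc$
obtained by inverting the nonzero elements of that subalgebra. In
$\Ploc\rtimes\C W$, put
\[
A_i=\frac1{2\xi_i}\,r_i+\sum_{k\ne i}\frac{\xi_i-\xi_k}{\xi_i^2-\xi_k^2}\,r_{ik}.
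\]

\begin{Lemma}\label{lem:A}
We have $wA_iw^{-1}=A_{w^*i}$ and $[A_i,\xi_j]_+=K_{ij}$ for all $w$, $i$, $j$.
\end{Lemma}

\begin{proof}
The first identity is immediate from $(*)$. For the second, note that
\[
(\xi_i-\xi_k)\xi_k+\xi_i(\xi_i-\xi_k)=\xi_i^2-\xi_k^2
=(\xi_i-\xi_k)\xi_i+\xi_k(\xi_i-\xi_k).
\]
So the anticommutator of the $k$th summand with $\xi_j$ is $r_{ik}$ when
$j\in\{i,k\}$, and it is clearly $0$ for other $j$. The first term of $A_i$
contributes $\delta_{ij}r_i$.
\end{proof}

Let $M$ be a module over $\Cl[\eta]\rtimes\C W$. Then $\Ploc\rtimes\C W$ acts on
$\Ploc\otimes M$, with $\Ploc$ acting by left multiplication and $W$ diagonally.
Let $f\mapsto\tilde f$ be the automorphism of $\Ploc$ that negates every $\xi_j$,
and define operators on $\Ploc\otimes M$ by
\begin{equation}\label{D}
D_i(f\otimes m)=(A_if-\tilde fA_i)(1\otimes m)+\tilde f\otimes\eta_im.
\end{equation}

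\begin{Lemma}\label{lem:D}
The subspace $P\otimes M$ is an $\HO_W$-module, with $\eta_i$ acting as $D_i$.
\end{Lemma}

\begin{proof}
The terms of \eqref{D} containing $\tilde f$ cancel in $D_i\xi_j+\xi_jD_i$.
Hence Lemma~\ref{lem:A} gives
\[
D_i(1\otimes m)=1\otimes\eta_im,\qquad [D_i,\xi_j]_+=K_{ij},\qquad
wD_i=D_{w^*i}\,w.
\]
By the first two identities and induction on the degree, $D_i$ preserves
$P\otimes M$. It remains to show that $Z=[D_i,D_j]_+$ vanishes there for $i\ne j$.
We have
\[
[Z,\xi_k]=\big[D_i,[D_j,\xi_k]_+\big]+\big[D_j,[D_i,\xi_k]_+\big]
=\sum_{I\ni j,k}[D_i,r_I]+\sum_{I\ni i,k}[D_j,r_I].
\]
By $(*)$, $r_I$ commutes with $D_l$ whenever $l\notin I$, so only $I=\{i,j\}$ can
contribute to either sum. The result is thus $0$ if $k\notin\{i,j\}$. Otherwise it
is $[D_i+D_j,r_{ij}]$, which is again $0$ by $(*)$. So $Z$ commutes with $P$, and
\[
Z(f\otimes m)=fZ(1\otimes m)=f\otimes[\eta_i,\eta_j]_+m=0.\qedhere
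\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PBW:odd}]
The relations allow us to move each $\xi_i$ to the left and each $\eta_i$ to the
right, so the elements $\xi^\lambda w\eta^\mu$ span $\HO_W$. Apply
Lemma~\ref{lem:D} to the regular module $M=\Cl[\eta]\rtimes\C W$. The vectors
$\xi^\lambda w\eta^\mu\cdot(1\otimes1)=\xi^\lambda\otimes w\eta^\mu$ are linearly
independent, which proves the first claim. Since $K_{ij}=K_{ji}$, exchanging each
$\xi_i$ with $\eta_i$ defines an automorphism of $\HO_W$, and the second claim
follows.
\end{proof}

\begin{Remark}
The proof applies to any group with a homomorphism to $S_n$ and any elements
$r_I$ satisfying $(*)$. For example, one may take the complex reflection group
$G(m,p,n)$, with $r_i=t$ and with $r_{ij}$ equal to $u$ times the sum of the $m$
reflections lying over $s_{ij}$. An extension to these groups was suggested in
\cite[Remark~5.2]{KW}.
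\end{Remark}

\subsection{The Dunkl operators for $\HO_W$}

For $f\in P$, let $f^{s_{ik}}$ and $f^{\tau_k}$ denote the results of the
substitutions $\xi_i\leftrightarrow\xi_k$ and $\xi_k\mapsto-\xi_k$.

\begin{Corollary}
Let $M$ be a $W$-module, on which each $\eta_i$ is made to act by zero. The
induced $\HO_W$-module is $P\otimes M$, and
\[
\eta_i(f\otimes m)=\frac1{2\xi_i}(f-f^{\tau_i})\otimes r_im
+\sum_{k\ne i}\frac{(\xi_i-\xi_k)f^{s_{ik}}-\xi_if^{\tau_i}+\xi_kf^{\tau_k}}
{\xi_i^2-\xi_k^2}\otimes r_{ik}m.
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{PBW:odd}, the induced module is that of Lemma~\ref{lem:D}. Now
expand \eqref{D}, using $\tilde f\xi_k=\xi_kf^{\tau_k}$.
\end{proof}

For trivial $M$ these are the operators of \cite[Theorems~5.10, 5.13
and~5.14]{KW}.

\section{Spin Weyl groups and Clifford algebras}\label{sec:spin}

\subsection{The spin Weyl group algebra}

We write the roots of $W$ in the usual way in an orthonormal basis
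$\ep_1,\ldots,\ep_n$. The letters $\al,\be$ stand for simple roots and $\ga$ for
any root. Let $s_\ga$ be the reflection in $\ga$, and $m=m_{\al\be}$ the order of
$s_\al s_\be$. For $\sigma=\pm1$, consider the algebra with generators $g_\al$ and
relations
\[
(g_\al g_\be)^m=\sigma^{m+1}.
\]
For $\sigma=1$ this is $\C W$, with $g_\al=s_\al$. For $\sigma=-1$ it is by
definition $\C W^-$, and we write $g_\al=t_\al$.

For each positive root fix an expression $\ga=s_{\be_1}\cdots s_{\be_p}\be$ with
$\be_1,\ldots,\be_p,\be$ simple, and set
\begin{equation}\label{root}
g_\ga=\sigma^p\,g_{\be_1}\cdots g_{\be_p}\,g_\be\,g_{\be_p}\cdots g_{\be_1},
\qquad g_{-\ga}=\sigma g_\ga.
\end{equation}
In $\C W$ this gives the reflections $s_\ga$. In $\C W^-$ it gives elements
$t_\ga$, which we also denote by
\[
[i,j]=t_{\ep_i-\ep_j},\qquad\ov{[i,j]}=t_{\ep_i+\ep_j},\qquad\ov{[i]}=t_{\ep_i}.
\]
The arguments below work for any choice of expressions. The elements so named in
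\cite[Section~4.1]{KW} come from the following choice, where $i<j$ and
$s_k=s_{k,k+1}$:
\begin{gather*}
\ep_i-\ep_j=s_{j-1}\cdots s_{i+1}(\ep_i-\ep_{i+1}),\qquad
\ep_i=s_i\cdots s_{n-1}\ep_n,\\
\ep_i+\ep_j=(s_j\cdots s_{n-1})(s_i\cdots s_{n-2})(\ep_{n-1}+\ep_n).
\end{gather*}
In type $B_n$ one further writes $\ep_{n-1}+\ep_n=\tau_n(\ep_{n-1}-\ep_n)$.

\subsection{Clifford generators}

Elements $d_1,\ldots,d_n$ of an algebra are called \emph{Clifford generators} if
$d_i^2=1$ and $d_id_j=-d_jd_i$ for $i\ne j$. For any family $z_1,\ldots,z_n$ we put
$z_j^w=\pm z_k$ when $w\ep_j=\pm\ep_k$. The elements
$d_\ga=|\ga|^{-1}\sum_i(\ga,\ep_i)d_i$ satisfy
\begin{equation}\label{cliff}
d_\ga^2=1,\qquad d_jd_\ga=-d_\ga d_j^{s_\ga},\qquad(d_\al d_\be)^m=(-1)^{m+1}.
\end{equation}
The first two identities hold because the anticommutator of two linear
combinations of the $d_i$ is twice their inner product. For the same reason, when
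$\al\ne\be$ the element $q=-d_\al d_\be$ satisfies $q+q^{-1}=2\cos(\pi/m)$. As
$X^2-2\cos(\pi/m)X+1$ divides $X^m+1$, we get $q^m=-1$, which is the third
identity.

\subsection{A change of generators}

Put $\kappa=\sqrt{-1}$ if $\sigma=1$ and $\kappa=1$ if $\sigma=-1$, so that
$\kappa^2=-\sigma$.

\begin{Lemma}\label{lem:change}
Let $d_1,\ldots,d_n$ be Clifford generators in some algebra, and let $z_i$ and
$g_\al$ be any elements of that algebra. Put $\zeta_i=d_iz_i$ and
$h_\al=\kappa d_\al g_\al$. Then the left-hand system of relations below is
equivalent to the right-hand system:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l@{\qquad\qquad}l}
{\rm(a)}&d_iz_j=(-1)^{\delta_{ij}}z_jd_i,&d_i\zeta_j=-\zeta_jd_i,\\
{\rm(b)}&g_\al d_j=\sigma d_j^{s_\al}g_\al,&h_\al d_j=-\sigma d_jh_\al,\\
{\rm(c)}&z_iz_j=z_jz_i,&\zeta_i\zeta_j=-\zeta_j\zeta_i\quad(i\ne j),\\
{\rm(d)}&g_\al z_j=z_j^{s_\al}g_\al,&h_\al\zeta_j=-\sigma\zeta_{s_\al^*j}\,h_\al,\\
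{\rm(e)}&(g_\al g_\be)^m=\sigma^{m+1},&(h_\al h_\be)^m=(-\sigma)^{m+1}.
\end{array}
\]
If they hold, and $g_\ga$, $h_\ga$ are formed as in \eqref{root} with the signs
$\sigma$, $-\sigma$ respectively, then $h_\ga=\kappa d_\ga g_\ga$ for every root
$\ga$.
\end{Lemma}

\begin{proof}
Each row is an equivalence once the rows above it hold. For (a)--(d) this is
shown by the following identities, in which the factors in front of the brackets
on the right are invertible. The last one uses
$\zeta_{s_\al^*j}=d_j^{s_\al}z_j^{s_\al}$.
\begin{align*}
d_i\zeta_j+\zeta_jd_i&=d_j\,\big(z_jd_i-(-1)^{\delta_{ij}}d_iz_j\big),\\
h_\al d_j+\sigma d_jh_\al&=\kappa d_\al\,\big(g_\al d_j-\sigma d_j^{s_\al}g_\al\big),\\
\zeta_i\zeta_j+\zeta_j\zeta_i&=d_id_j\,\big(z_iz_j-z_jz_i\big)\qquad(i\ne j),\\
h_\al\zeta_j+\sigma\zeta_{s_\al^*j}\,h_\al
&=\sigma\kappa d_\al d_j^{s_\al}\,\big(g_\al z_j-z_j^{s_\al}g_\al\big).
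\end{align*}
Next, $g_\al=\kappa^{-1}d_\al h_\al$. So (b) gives
$g_\al g_\be=(d_\al d_\be)(h_\al h_\be)$ with commuting factors, and row (e) follows
from \eqref{cliff}.

For the last assertion, suppose that $h=\kappa d_\ga g$ is, up to sign, a product
of an odd number of the $h_\be$. Then $d_\al$ commutes with $h_\al h$, and the two
forms of (b) give
\[
-\sigma h_\al hh_\al=g_\al hg_\al=\kappa d_{s_\al\ga}\cdot\sigma g_\al gg_\al.
\]
Induction on $p$ in \eqref{root} now settles the positive roots. The negative
roots follow from $d_{-\ga}=-d_\ga$.
\end{proof}

\section{The double affine Hecke--Clifford algebras}\label{sec:Clifford}

Let $\Cl_{2n}$ be the Clifford algebra on $2n$ odd generators
$c_1,\ldots,c_n,e_1,\ldots,e_n$. Its subalgebras $\Cl_{\h^*}$ and $\Cl_{\h}$ are
generated by the $c_i$ and by the $e_i$, and have the monomial bases $c^a$ and
$e^b$, where $a,b\in\{0,1\}^n$. In a tensor product of superalgebras, odd elements
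of different factors anticommute.

\subsection{The definitions of $\bH_W$ and $\sH_W$}

\begin{Definition}[{\cite[Definitions~3.1--3.3]{KW}}]
The superalgebra $\bH_W(t,u,v)$ is generated by $\Cl_{2n}$ together with the even
elements $x_i$, $y_i$ and $w\in W$. The relations are those of $W$, and
\begin{gather*}
wz=z^ww\quad(z=x_i,y_i,c_i,e_i),\qquad
[x_i,x_j]=[y_i,y_j]=[e_i,x_j]=[c_i,y_j]=0,\\
c_ix_j=(-1)^{\delta_{ij}}x_jc_i,\qquad e_iy_j=(-1)^{\delta_{ij}}y_je_i,
\end{gather*}
and, with $i\ne j$,
\begin{equation}\label{cc:cross}
\begin{aligned}
{}[y_i,x_j]&=u(1+c_ic_j)(1+e_je_i)s_{ij}-u(1-c_ic_j)(1-e_je_i)\ov s_{ij},\\
{}[y_i,x_i]&=tc_ie_i-v\tau_i-u\sum_{k\ne i}
\big((1+c_kc_i)(1+e_ke_i)s_{ik}+(1-c_kc_i)(1-e_ke_i)\ov s_{ik}\big).
\end{aligned}
\end{equation}
\end{Definition}

\begin{Definition}[{\cite[Definition~4.1]{KW}}]
The superalgebra $\sH_W(t,u,v)$ is generated by $\Cl_{\h^*}$, by $\C W^-$ with each
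$t_\al$ odd, and by even elements $x_i$ and odd elements $\eta_i$. The relations
are
\begin{gather*}
t_\al c_j=-c_j^{s_\al}t_\al,\qquad t_\al x_j=x_j^{s_\al}t_\al,\qquad
t_\al\eta_j=-\eta_{s_\al^*j}\,t_\al,\\
c_ix_j=(-1)^{\delta_{ij}}x_jc_i,\qquad c_i\eta_j=-\eta_jc_i,
\end{gather*}
and, with $i\ne j$, the relations $[x_i,x_j]=[\eta_i,\eta_j]_+=0$ and
\begin{equation}\label{sc:cross}
\begin{aligned}
{}[\eta_i,x_j]&=u(1+c_ic_j)[i,j]-u(1-c_ic_j)\ov{[i,j]},\\
{}[\eta_i,x_i]&=tc_i+v\ov{[i]}+u\sum_{k\ne i}
\big((1+c_kc_i)[k,i]-(1-c_kc_i)\ov{[k,i]}\big).
\end{aligned}
\end{equation}
\end{Definition}

\begin{Remark}\label{misprints}
In \cite[(3.3b), (3.4b)]{KW} the terms with $\ov s_{ik}$ are printed with the
opposite sign. The sign in \eqref{cc:cross} is the one used in Lemma~3.13, in the
proof of Theorem~4.2 and in the appendix of that paper. It is forced by the PBW
property: in type $B_n$, for instance, conjugation by $\tau_k$ fixes $[y_i,x_i]$
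and exchanges the two terms with index $k$. We have also read $y_jc_i$ for
$y_jc_j$ in \cite[(3.1)]{KW}, and $\ov s_{ki}$ for $\ov s_{ij}$ in the sums in
\cite[Definition~5.1]{KW}. The semidirect product in \cite[Definition~4.1]{KW} is
understood with the sign $t_\al c_j=-c_j^{s_\al}t_\al$, as in
\cite[Theorem~5.4]{KW}.
\end{Remark}

\subsection{Isomorphisms of superalgebras}

\begin{Theorem}\label{th:iso}
There are isomorphisms of superalgebras
\begin{align*}
\Phi\colon\ \bH_W(t,u,v)&\longrightarrow
\Cl_{\h}\otimes\sH_W(-t,-\sqrt{-2}\,u,\sqrt{-1}\,v),
&y_i&\mapsto e_i\eta_i,&s_\al&\mapsto-\sqrt{-1}\,e_\al t_\al,\\
\dot\Phi\colon\ \sH_W(t,u,v)&\longrightarrow
\Cl_{\h^*}\otimes\HO_W(-t,\sqrt2\,u,-v),
&x_i&\mapsto c_i\xi_i,&t_\al&\mapsto c_\al s_\al,
\end{align*}
which send each remaining generator to the generator of the same name.
\end{Theorem}

\begin{proof}
Both substitutions preserve parity, and the Clifford relations alone make them
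invertible. So it suffices to rewrite the defining relations of the source in the
new generators, and to see that we get the defining relations of the target.

For $\Phi$ the new generators are $\eta_i=e_iy_i$ and
$t_\al=\sqrt{-1}\,e_\al s_\al$. The relations among $e,y,s$ are rewritten by
Lemma~\ref{lem:change} with $\sigma=1$ and $(d,z,g)=(e,y,s)$. Those among $c,e,x$
are unchanged. Since $e_i$ anticommutes with $c_j$ and commutes with $x_j$, the
relations $s_\al c_j=c_j^{s_\al}s_\al$, $s_\al x_j=x_j^{s_\al}s_\al$ and
$c_iy_j=y_jc_i$ become $t_\al c_j=-c_j^{s_\al}t_\al$, $t_\al x_j=x_j^{s_\al}t_\al$
and $c_i\eta_j=-\eta_jc_i$. Only \eqref{cc:cross} is left, and we multiply it on
the left by the unit $e_i$. We have $e_i[y_i,x_j]=[\eta_i,x_j]$ for all $i,j$, and
$e_ic_ie_i=-c_i$. The last assertion of Lemma~\ref{lem:change} gives
$e_i\tau_i=-\sqrt{-1}\,\ov{[i]}$ and
\begin{align*}
e_i(1+e_ke_i)s_{ik}&=(e_i-e_k)s_{ik}=-\sqrt{-2}\,[i,k]=\sqrt{-2}\,[k,i],\\
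e_i(1-e_ke_i)\ov s_{ik}&=(e_i+e_k)\ov s_{ik}=-\sqrt{-2}\;\ov{[i,k]}.
\end{align*}
So \eqref{cc:cross} becomes \eqref{sc:cross} with the stated parameters.

For $\dot\Phi$ the new generators are $\xi_i=c_ix_i$ and $s_\al=c_\al t_\al$. The
relations among $c,x,t_\al$ are rewritten by Lemma~\ref{lem:change} with
$\sigma=-1$ and $(d,z,g_\al)=(c,x,t_\al)$. Those among $c,\eta$ are unchanged, and
$t_\al\eta_j=-\eta_{s_\al^*j}\,t_\al$ becomes $s_\al\eta_j=\eta_{s_\al^*j}\,s_\al$.
Only \eqref{sc:cross} is left. We have $-c_j[\eta_i,x_j]=[\eta_i,\xi_j]_+$ for all
$i,j$, while Lemma~\ref{lem:change} gives $c_j\ov{[j]}=\tau_j$ and
\begin{align*}
-c_j(1+c_kc_j)[k,j]&=(c_k-c_j)[k,j]=\sqrt2\,s_{kj},\\
c_j(1-c_kc_j)\ov{[k,j]}&=(c_k+c_j)\ov{[k,j]}=\sqrt2\,\ov s_{kj}.
\end{align*}
So \eqref{sc:cross} becomes \eqref{odd:cross} with the stated parameters.
\end{proof}

\subsection{The PBW property for $\bH_W$ and $\sH_W$}

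For each $w\in W$ fix a word in the simple reflections, and let $t_w\in\C W^-$ be
the same word in the $t_\al$. The $t_w$ span $\C W^-$, because the $t_\al$ satisfy
the Coxeter relations up to sign.

\begin{Theorem}\label{PBW:Clifford}
Let $\lambda,\mu$ run over $\Z_+^n$, let $a,b$ run over $\{0,1\}^n$, and let $w$ run
over $W$. Then
\begin{enumerate}\itemsep=0pt
\item[$1)$] the elements $\eta^\lambda c^at_wx^\mu$ form a basis of $\sH_W$;
\item[$2)$] the elements $x^\lambda c^awe^by^\mu$ form a basis of $\bH_W$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{PBW:odd}, $\Cl_{\h^*}\otimes\HO_W$ is the direct sum of the
$2^n$-dimensional spaces $\Cl_{\h^*}\otimes\eta^\lambda w\xi^\mu$. The images of
$x_i$ and $t_\al$ under $\dot\Phi$ differ from $\xi_i$ and $s_\al$ by homogeneous
units of the Clifford algebra, and such units commute up to sign with the
generators of $\HO_W$. Hence, for fixed $\lambda,w,\mu$, the images of the $2^n$
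elements $\eta^\lambda c^at_wx^\mu$ span the corresponding summand, and so form a
basis of it. This proves~1).

The two isomorphisms compose to an isomorphism $\bH_W\to\Cl_{2n}\otimes\HO_W$,
which sends $x_i$, $y_i$, $w$ to $\xi_i$, $\eta_i$, $w$ multiplied by homogeneous
units of $\Cl_{2n}$. For fixed $\lambda,w,\mu$, the $4^n$ elements
$x^\lambda c^awe^by^\mu$ span $x^\lambda\Cl_{2n}wy^\mu$. This space is mapped onto
the $4^n$-dimensional summand $\Cl_{2n}\otimes\xi^\lambda w\eta^\mu$ given by
Theorem~\ref{PBW:odd}, which proves~2).
\end{proof}

Since $e^by^\mu=\pm y^\mu e^b$, Theorems~\ref{PBW:odd} and~\ref{PBW:Clifford} say
that the three multiplication maps in \eqref{intro:PBW} are bijective. The proof
of \eqref{intro:iso} and \eqref{intro:PBW} is complete.

\subsection{The Dunkl operators for $\bH_W$ and $\sH_W$}

We close by recovering the remaining Dunkl operators of \cite{KW}. For
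$f\in\C[x]$, and in all three types, put
\[
f_i=\frac{f-f^{\tau_i}}{2x_i},\qquad
f^-_{ik}=\frac{f-f^{s_{ik}}}{x_i-x_k},\qquad
f^+_{ik}=\frac{f-f^{\ov s_{ik}}}{x_i+x_k}.
\]

\begin{Proposition}
In $\sH_W$ and in $\bH_W$, respectively, we have
\begin{align*}
[\eta_i,f]&=f_i\,\big(tc_i+v\ov{[i]}\big)+u\sum_{k\ne i}
\Big((f^-_{ik}+f^+_{ik}c_kc_i)[k,i]-(f^+_{ik}-f^-_{ik}c_kc_i)\ov{[k,i]}\Big),\\
[y_i,f]&=f_i\,(tc_ie_i-v\tau_i)
-u\sum_{k\ne i}(f^-_{ik}+f^+_{ik}c_kc_i)(1+e_ke_i)s_{ik}\\
&\qquad-u\sum_{k\ne i}(f^+_{ik}-f^-_{ik}c_kc_i)(1-e_ke_i)\ov s_{ik}.
\end{align*}
\end{Proposition}

\begin{proof}
Each right-hand side is a sum of terms $\ell^{-1}(f-f^s)\,g$, where $s$ is a
reflection with root $\ell\in\C[x]$ and $gf=f^sg$ for all $f$. Such a term is a
derivation in $f$, and so is each left-hand side. For $f=x_j$ the two identities
are \eqref{sc:cross} and \eqref{cc:cross}.
\end{proof}

Let $M$ be a module over $\Cl_{2n}\rtimes\C W$, with each $y_i$ acting by zero. By
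Theorem~\ref{PBW:Clifford} the induced $\bH_W$-module is $\C[x]\otimes M$, and
$y_i$ acts by the Dunkl operator $f\otimes m\mapsto[y_i,f](1\otimes m)$. The same
holds for $\sH_W$ and $\eta_i$, with $M$ a module over the subalgebra generated by
$\Cl_{\h^*}$ and $\C W^-$. There one uses the basis $x^\lambda c^at_w\eta^\mu$,
which the proof of Theorem~\ref{PBW:Clifford} produces from the first basis in
Theorem~\ref{PBW:odd}.

\begin{thebibliography}{99}
\small\itemsep=0pt

\bibitem{BB1} Bazlov Y., Berenstein A., Braided doubles and rational Cherednik
algebras, \emph{Adv. Math.} \textbf{220} (2009), 1466--1530, arXiv:0706.0243.

\bibitem{BB2} Bazlov Y., Berenstein A., Noncommutative Dunkl operators and braided
Cherednik algebras, \emph{Selecta Math. (N.S.)} \textbf{14} (2009), 325--372,
arXiv:0806.0867.

\bibitem{Dun} Dunkl C.F., Differential-difference operators associated to
reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989), 167--183.

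\bibitem{EKL} Ellis A.P., Khovanov M., Lauda A.D., The odd nilHecke algebra and
its diagrammatics, \emph{Int. Math. Res. Not.} \textbf{2014} (2014), 991--1062,
arXiv:1111.1320.

\bibitem{EG} Etingof P., Ginzburg V., Symplectic reflection algebras,
Calogero--Moser space, and deformed Harish-Chandra homomorphism,
\emph{Invent. Math.} \textbf{147} (2002), 243--348.

\bibitem{EM} Etingof P., Ma X., Lecture notes on Cherednik algebras,
arXiv:1001.0432.

\bibitem{Gr} Griffeth S., Towards a combinatorial representation theory for the
rational Cherednik algebra of type $G(r,p,n)$, \emph{Proc. Edinb. Math. Soc.}
\textbf{53} (2010), 419--445, math/0612733.

\bibitem{KKO} Kang S.-J., Kashiwara M., Oh S.-j., Supercategorification of quantum
Kac--Moody algebras, \emph{Adv. Math.} \textbf{242} (2013), 116--162.

\bibitem{KW1} Khongsap T., Wang W., Hecke--Clifford algebras and spin Hecke
algebras I: the classical affine type, \emph{Transform. Groups} \textbf{13}
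(2008), 389--412, arXiv:0704.0201.

\bibitem{KW2} Khongsap T., Wang W., Hecke--Clifford algebras and spin Hecke
algebras II: the rational double affine type, \emph{Pacific J. Math.}
\textbf{238} (2008), 73--103, arXiv:0710.5877.

\bibitem{KW} Khongsap T., Wang W., Hecke--Clifford algebras and spin Hecke
algebras IV: odd double affine type, \emph{SIGMA} \textbf{5} (2009), 012,
27~pages, arXiv:0810.2068.

\bibitem{LS} Levandovskyy V., Shepler A.V., Quantum Drinfeld Hecke algebras,
\emph{Canad. J. Math.} \textbf{66} (2014), 874--901, arXiv:1111.4975.

\bibitem{Mo} Morris A.O., Projective representations of reflection groups,
\emph{Proc. London Math. Soc.} \textbf{32} (1976), 403--420.

\bibitem{NW} Naidu D., Witherspoon S., Hochschild cohomology and quantum Drinfeld
Hecke algebras, \emph{Selecta Math. (N.S.)} \textbf{22} (2016), 1537--1561,
arXiv:1111.5243.

\bibitem{Ra} Ragavender R., Odd Dunkl operators and nilHecke algebras,
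arXiv:1707.04667.

\bibitem{W} Wang W., Double affine Hecke algebras for the spin symmetric group,
\emph{Math. Res. Lett.} \textbf{16} (2009), 1071--1085, math/0608074.

\end{thebibliography}
\end{document}
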